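\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\bf A coupling proof of the law of the iterated logarithm for
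supercritical non-local spatial branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a non-local branching Markov process or a non-local superprocess
whose mean semigroup has a positive Perron--Frobenius eigenvalue. Hou and Yang
[arXiv: 2508.12772] proved laws of the iterated logarithm, in three regimes, for
the martingales attached to complex eigenpairs of this semigroup and for finite
sums of eigenfunctions. We give a short proof of their theorems. A single
coupling, the same for both models and all three regimes, shows that the rescaled
fluctuations of $X$ stay within a bounded distance of a random multiple of an
explicit Gaussian process. The limits are then read off from its covariance. The
proof needs third instead of fourth moments and no continuity condition on the
branching mechanism. It also gives the exact limit superior of the modulus of a
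non-critical sum, for which Hou and Yang obtained two-sided bounds.
\end{abstract}

\section{Introduction}

The subject of this paper is the almost sure size of the fluctuations of a
supercritical spatial branching process. The prototype is a Galton--Watson process
$(Z_n)$ with $Z_0=1$, offspring mean $m>1$ and finite offspring variance. If $W$
denotes the limit of $m^{-n}Z_n$, then, by Heyde \cite{Heyde} and Heyde and Leslie
\cite{HL},
\[
\limsup_{n\to+\infty}\frac{m^{n/2}(m^{-n}Z_n-W)}{\sqrt{2\log n}}
=\sqrt{\frac{\Var[Z_1]}{m^2-m}\,W}\quad\mbox{a.s.}
\]
Laws of the iterated logarithm (LILs) of this kind were later found by Asmussen
\cite{Asmussen} for multitype processes, by Iksanov and Kabluchko \cite{IK} for
branching random walks, by Iksanov, Kolesko and Meiners \cite{IKM} for
Crump--Mode--Jagers processes, and by Hou, Ren and Song \cite{HRS} for branching
Markov processes with local branching. Hou and Yang \cite{HY} treated non-local
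branching, both for particle systems and for superprocesses.

We reprove the theorems of \cite{HY} by first replacing the branching process with
a Gaussian one. Sections \ref{sec1.1}--\ref{sec1.3} give the model, the assumptions
and the statements, mostly in the notation of \cite{HY}. Section \ref{sec1.4}
compares the proof with earlier work, and Section \ref{sec1.5} explains its idea.

\subsection{Non-local spatial branching processes}\label{sec1.1}

Let $E$ be a Luzin space and $\xi$ a Borel right process in $E$ with semigroup
$(P_t)$. All functions on $E$ are Borel, $\|f\|$ is the supremum norm, and
$\langle f,\mu\rangle=\mu(f):=\int f\,\ud\mu$. We write $\pp_\mu$ for the law of
the branching process started from $\mu$ and for the corresponding expectation, and
$(\mathcal F_t)$ for its filtration. The process $X$ is of one of the following two
types.

\medskip
\noindent{\it Non-local branching Markov process (BMP).}
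Particles move as independent copies of $\xi$. A particle at $x$ dies at a bounded
rate $\beta(x)$ and is replaced by $N$ particles at random sites $x_1,\dots,x_N$.
Expectation over this offspring configuration is denoted by $\mathcal E_x$, and
$\sup_x\mathcal E_x[N]<+\infty$. The state $X_t$ is the counting measure of the
particles alive at time $t$. Put
\[
Lf(x):=\beta(x)\mathcal E_x\Big[\sum_{i=1}^N f(x_i)-f(x)\Big],\qquad
\Psi[f](x):=\beta(x)\mathcal E_x\Big[\prod_{i=1}^N(1-f(x_i))-1+\sum_{i=1}^N f(x_i)\Big],
\]
where $0\le f\le1$ in the second formula.

\medskip
\noindent{\it Non-local superprocess.}
Let $a$ and $b\ge0$ be bounded functions, $\eta$ a bounded kernel on $E$, and $H$ a
kernel from $E$ to the non-zero finite measures on $E$ such that
$\sup_x\int(\nu(1)\wedge\nu(1)^2+\nu_x(1))H(x,\ud\nu)<+\infty$. Here $\nu_x$ is the
restriction of $\nu$ to $E\setminus\{x\}$. Put
\begin{align*}
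Lf(x)&:=-a(x)f(x)+\eta(x,f)+\int\nu_x(f)H(x,\ud\nu),\\
\Psi[f](x)&:=b(x)f(x)^2+\int\big(\e^{-\nu(f)}-1+\nu(f)\big)H(x,\ud\nu),
\end{align*}
where $f\ge0$ in the second formula. Then $X$ is the Borel right realization
\cite[Theorem 5.12]{Li} of the superprocess with motion $\xi$ and branching mechanism
$\psi=\Psi-L$.

\medskip
For bounded $f\ge0$, let $u_t(x):=1-\pp_{\delta_x}[\e^{-\langle f,X_t\rangle}]$ for a
BMP and $u_t(x):=-\log\pp_{\delta_x}[\e^{-\langle f,X_t\rangle}]$ for a superprocess.
Let $T_tf(x):=\pp_{\delta_x}[\langle f,X_t\rangle]$ be the mean semigroup. In both
models $L$ is a bounded operator, and the evolution equations are
\begin{equation}\label{eq:evol}
u_t=P_tu_0+\int_0^tP_{t-s}(Lu_s-\Psi[u_s])\,\ud s,\qquad
T_tf=P_tf+\int_0^tP_{t-s}LT_sf\,\ud s;
\end{equation}
see \cite[Chapter 8]{HK} and \cite[Chapter 2]{Li}. Both models have the branching
property: the law of $X_t$ under $\pp_{\mu+\mu'}$ is the convolution of its laws under
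$\pp_\mu$ and $\pp_{\mu'}$.

\subsection{Basic assumptions}\label{sec1.2}

Two conditions are in force throughout.
\begin{description}
\item[(A1)] There are $\lambda_1>0$, a bounded positive function $\varphi$ and a finite
measure $\tp$ with $\langle\varphi,\tp\rangle=1$, such that
$T_t\varphi=\e^{\lambda_1t}\varphi$,
$\langle T_tf,\tp\rangle=\e^{\lambda_1t}\langle f,\tp\rangle$ for bounded $f$, and
\[
\triangle_t:=\sup_{0\le f\le1}\big\|\e^{-\lambda_1t}T_tf-\langle f,\tp\rangle\varphi\big\|
\to0\quad\mbox{as }t\to+\infty.
\]
\item[(A2)] $\sup_x\mathcal E_x[N^3]<+\infty$ for a BMP, and
$\sup_x\int_{\{\nu(1)>1\}}\nu(1)^3H(x,\ud\nu)<+\infty$ for a superprocess.
\end{description}
These are implied by (H1) and (H2) of \cite{HY}, which ask for a polynomial rate in
(A1) and for fourth moments in (A2). The fine continuity condition (H3) of \cite{HY}
will not be needed.

For bounded complex functions $f$ and $g$, define the bilinear expressions
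\begin{align*}
\vartheta[f,g](x)&:=\beta(x)\mathcal E_x\Big[\sum_{i\ne j}f(x_i)g(x_j)\Big],
&\cc[f,g]&:=fg&&\mbox{(BMP)},\\
\vartheta[f,g](x)&:=2b(x)f(x)g(x)+\int\nu(f)\nu(g)H(x,\ud\nu),
&\cc[f,g]&:=0&&\mbox{(superprocess)},
\end{align*}
and let $\vartheta[f]:=\vartheta[f,f]$ and $\cc[f]:=\cc[f,f]$. For bounded real $f$,
the standard moment formulae (\cite[Lemma 8.1, Proposition 9.1]{HK} and
\cite[Propositions 2.27 and 2.38]{Li}) are
$\pp_\mu[\langle f,X_t\rangle]=\langle T_tf,\mu\rangle$ and
\begin{equation}\label{eq:var}
\Var_\mu[\langle f,X_t\rangle]
=\Big\langle T_t\cc[f]-\cc[T_tf]+\int_0^tT_{t-s}\vartheta[T_sf]\,\ud s,\ \mu\Big\rangle.
\end{equation}

\subsection{Main results}\label{sec1.3}

An eigenpair $(\lambda,g)$ consists of $\lambda\in\CC$ and a bounded complex function
$g\not\equiv0$ with $T_tg=\e^{\lambda t}g$ for all $t\ge0$. As in \cite{HY}, $g$ is
taken to be real when $\lambda$ is real. Each eigenpair gives a martingale
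\[
W_t(\lambda,g):=\e^{-\lambda t}\langle g,X_t\rangle .
\]
We write $W^\varphi_t:=W_t(\lambda_1,\varphi)$, and $W^\varphi_\infty$ for the limit of
this non-negative martingale.

\begin{theorem}\label{them0}
Let $(\lambda,g)$ be an eigenpair with $\re\lambda>\lambda_1/2$, and let $x\in E$. Then
$W_t(\lambda,g)$ has a limit $W_\infty(\lambda,g)$, both $\pp_{\delta_x}$-a.s. and in
$L^2(\pp_{\delta_x})$.
\end{theorem}

To shorten the statements, we say that a complex function $J_t$ has {\it amplitude}
$\sigma$ if
\[
\limsup_{t\to+\infty}\re J_t=-\liminf_{t\to+\infty}\re J_t
=\limsup_{t\to+\infty}|J_t|=\sigma .
\]

\begin{theorem}\label{them1}
Let $(\lambda,g)$ be an eigenpair, let $x\in E$, and put
\[
\Sigma(\lambda,g):=
\begin{cases}
\dfrac{\langle\vartheta[g,\bar g],\tp\rangle}{\lambda_1-2\re\lambda}
+\langle\cc[|g|],\tp\rangle
+\Big|\dfrac{\langle\vartheta[g],\tp\rangle}{\lambda_1-2\lambda}
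+\langle\cc[g],\tp\rangle\Big|,&\re\lambda<\lambda_1/2,\\[3mm]
(1+1_{\{\im\lambda=0\}})\langle\vartheta[g,\bar g],\tp\rangle,&\re\lambda=\lambda_1/2,\\[2mm]
\dfrac{\langle\vartheta[g,\bar g],\tp\rangle}{2\re\lambda-\lambda_1}
-\langle\cc[|g|],\tp\rangle
+\Big|\dfrac{\langle\vartheta[g],\tp\rangle}{2\lambda-\lambda_1}
-\langle\cc[g],\tp\rangle\Big|,&\re\lambda>\lambda_1/2.
\end{cases}
\]
Then, $\pp_{\delta_x}$-a.s., the following function of $t$ has amplitude
$\sqrt{\Sigma(\lambda,g)W^\varphi_\infty}$:
\begin{description}
\item[(i)] $\e^{(\re\lambda-\lambda_1/2)t}\,W_t(\lambda,g)/\sqrt{\log t}$,
if $\re\lambda<\lambda_1/2$;
\item[(ii)] $W_t(\lambda,g)/\sqrt{t\log\log t}$, if $\re\lambda=\lambda_1/2$;
\item[(iii)] $\e^{(\re\lambda-\lambda_1/2)t}
\big(W_\infty(\lambda,g)-W_t(\lambda,g)\big)/\sqrt{\log t}$, if $\re\lambda>\lambda_1/2$.
\end{description}
\end{theorem}

Next let $h=\sum_{k=1}^mg_k$, where the $(\gamma_k,g_k)$ are eigenpairs with
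$\gamma_j\notin\{\gamma_k,\bar\gamma_k\}$ for $j\ne k$. Call $k$ {\it small},
{\it critical} or {\it large} according as $\re\gamma_k$ is less than, equal to or
greater than $\lambda_1/2$. Sums over these three classes are written $\sum_{sm}$,
$\sum_{cr}$ and $\sum_{la}$. Define
\[
F_t(h):=\e^{-\lambda_1t/2}\Big(\langle h,X_t\rangle
-\sum_{la}\e^{\gamma_kt}W_\infty(\gamma_k,g_k)\Big)
\]
and $H_\infty(h):=H^{sm}_\infty(h)+H^{la}_\infty(h)$, where
\begin{align*}
H^{sm}_\infty(h)&:=\int_0^{+\infty}\e^{-\lambda_1s}
\Big\langle\vartheta\Big[\sum_{sm}\re(\e^{\gamma_ks}g_k)\Big],\tp\Big\rangle\ud s
+\Big\langle\cc\Big[\sum_{sm}\re g_k\Big],\tp\Big\rangle,\\
H^{la}_\infty(h)&:=\Big\langle\Var_{\delta_\cdot}
\Big[\sum_{la}\re W_\infty(\gamma_k,g_k)\Big],\tp\Big\rangle .
\end{align*}
For $|z|=1$, $H_\infty(zh)$ is given by the same formulae with $zg_k$ in place of $g_k$.

\begin{theorem}\label{them2}
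For every $x\in E$, the following hold $\pp_{\delta_x}$-a.s.
\begin{description}
\item[(i)] If no index is critical, then $\re F_t(h)/\sqrt{2\log t}$ has amplitude
$\sqrt{H_\infty(h)W^\varphi_\infty}$, and
\begin{equation}\label{eq:modulus}
\limsup_{t\to+\infty}\frac{|F_t(h)|}{\sqrt{2\log t}}
=\sqrt{\max_{|z|=1}H_\infty(zh)\,W^\varphi_\infty}.
\end{equation}
\item[(ii)] If some index is critical, then $F_t(h)/\sqrt{t\log\log t}$ has amplitude
$\sqrt{\sum_{cr}\Sigma(\gamma_k,g_k)W^\varphi_\infty}$.
\end{description}
\end{theorem}

\begin{remark}\rm
Apart from \eqref{eq:modulus} and the weaker assumptions, these are Theorems 1.5, 1.6
and 1.8 of \cite{HY}. Formula \eqref{eq:modulus} shows that the lower bound in
\cite[Remark 1.9(ii)]{HY} is always an equality.
\end{remark}

\subsection{Discussion}\label{sec1.4}

The only earlier proof known to us in this generality is that of \cite{HY}. It works
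with the branching process throughout. In the non-critical regimes it proves an LIL for
increments along lattices, and then lets the mesh tend to zero and the length of the
increments tend to infinity. Auxiliary noise is added to handle vanishing variances. The
critical regime uses Stout's martingale LIL, with fourth-moment bounds that for
superprocesses come from a stochastic integral representation. Both arguments are run
again for sums, where a recurrence theorem is also needed. At three points BMPs and
superprocesses receive separate proofs.

Here all of this is replaced by one approximation (Proposition \ref{prop}) and one lemma
on Gaussian processes (Lemma \ref{lem:gauss}). No result of \cite{HY} is used. Besides
\eqref{eq:evol}, \eqref{eq:var} and basic martingale and Markov process theory, we quote
two textbook facts on optimal couplings and two classical Gaussian inequalities. They are
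stated where they are used.

The ingredients have a long history. Conditional normal approximation through the
branching property underlies \cite{Heyde,HL,Asmussen,HRS,HY}. Deriving an LIL from an
almost sure Gaussian approximation is Strassen's idea \cite{Strassen}. The closest
instances that we know concern urn models with finitely many colours, in Bai, Hu and
Zhang \cite{BHZ} and Zhang and Hu \cite{ZH}. The block-by-block construction of
independent approximating vectors is due to Berkes and Philipp \cite{BP}, and its
Wasserstein form to R\"uschendorf \cite{Ru}. Gaussian processes of the kind met below
arise as limits in distribution in \cite{Janson,RSZ,DH,Yang}. Lemma \ref{lem:gauss} is a
variant of classical results on Gaussian maxima; see Pickands \cite{Pickands}. As in
\cite{HY}, we reach the modulus through rotated real parts.

Our theorems do not contain those of \cite{HRS}, which for local BMPs cover generalized
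eigenfunctions under a second moment condition.

\subsection{Outline and strategy of the proof}\label{sec1.5}

At time $t$ the population can be cut into about $\langle1,X_t\rangle$ independently
evolving pieces of mass at most one, whether or not it consists of particles. The next
rescaled increment of the martingales is therefore Gaussian, up to an $L^1$ error that is
exponentially small in $t$. We use this along the grid $t_n=n^{1/3}$, which satisfies
\begin{equation}\label{eq:grid}
\sum_n\e^{-\varepsilon t_n}<+\infty\quad\mbox{for all }\varepsilon>0,
\qquad\sum_n(t_{n+1}-t_n)^2<+\infty .
\end{equation}
By the first property the coupling errors have a finite sum. By the second, the
oscillations between grid points stay bounded. We never divide by a variance, so
degenerate cases need no separate treatment.

Section \ref{S2} proves Theorem \ref{them0} and constructs the coupling. Sections
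\ref{S3} and \ref{S4} deduce Theorems \ref{them1} and \ref{them2}. The Appendix proves two
general facts on the Wasserstein distance.

\section{Preliminaries}\label{S2}

Fix $x\in E$. We write $\PP$ and $\EE$ for probability and expectation under
$\pp_{\delta_x}$ or on an extension of this probability space. Constants implicit in
$\lesssim$ and $O(\cdot)$ depend only on the model and the eigenpairs, except that in
almost sure statements they may be random.

We first note that $W_t(\lambda,g)$ is a.s. right-continuous, so that Doob's inequalities
apply. Potentials of a right process are right-continuous along its paths, and for large
$q$,
\[
g=(q-\lambda)\int_0^{+\infty}\e^{-qt}T_tg\,\ud t
=\int_0^{+\infty}\e^{-qt}P_t\big((q-\lambda)g+Lg\big)\ud t ,
\]
where the second equality follows by taking Laplace transforms in \eqref{eq:evol}. For a
superprocess, the first expression makes $\mu\mapsto\langle g,\mu\rangle$ a linear
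combination of finite potentials of $X$. For a BMP, the second makes $g$ right-continuous
along the path of each particle.

\subsection{Moment estimates}

\begin{lemma}\label{lem:lln}
There is $\kappa\in(0,\lambda_1/2)$ such that, for all bounded real $f$ and all $t\ge0$,
\[
\|T_tf\|\lesssim\e^{\lambda_1t}\|f\|,\qquad
\EE\big|\e^{-\lambda_1t}\langle f,X_t\rangle-\langle f,\tp\rangle W^\varphi_t\big|^2
\lesssim\e^{-2\kappa t}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
By (A1), the operators $R_tf:=\e^{-\lambda_1t}T_tf-\langle f,\tp\rangle\varphi$ satisfy
$R_{t+s}=R_tR_s$ and $\|R_t\|\le2\triangle_t\to0$. Their norms are locally bounded, by
\eqref{eq:evol} and Gronwall's inequality. Hence $\|R_t\|\lesssim\e^{-\kappa t}$ for some
$\kappa\in(0,\lambda_1/2)$, which gives the first bound.

Let $\|f\|\le1$ and $f_0:=f-\langle f,\tp\rangle\varphi$. Then
$\|T_sf_0\|=\e^{\lambda_1s}\|R_sf\|\lesssim\e^{(\lambda_1-\kappa)s}$, and \eqref{eq:var}
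gives
\[
\EE\langle f_0,X_t\rangle^2\lesssim\e^{2(\lambda_1-\kappa)t}+\e^{\lambda_1t}
+\int_0^t\e^{\lambda_1(t-s)}\e^{2(\lambda_1-\kappa)s}\,\ud s
\lesssim\e^{2(\lambda_1-\kappa)t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{them0}]
Write $W_t:=W_t(\lambda,g)$. By \eqref{eq:var},
$\pp_\mu[|W_1-W_0|^2]\lesssim\langle1,\mu\rangle$. The Markov property then gives
$\EE|W_{t+1}-W_t|^2\lesssim\e^{-2t\re\lambda}\,T_t1(x)\lesssim\e^{(\lambda_1-2\re\lambda)t}$.
Martingale increments are orthogonal, so $W_t$ is bounded in $L^2$. It therefore converges
a.s. and in $L^2$, and moreover
\begin{equation}\label{eq:tail}
\EE|W_\infty-W_t|^2\lesssim\e^{(\lambda_1-2\re\lambda)t}.
\end{equation}
\end{proof}

\begin{lemma}\label{lem:third}
$\pp_\mu[\langle1,X_t\rangle^3]$ is bounded over $t\le1$ and initial states $\mu$ of mass
at most $1$.
\end{lemma}

\begin{proof}
Take $f\equiv\theta\in(0,1]$ in the definition of $u_t$. Then $u_0$ is a constant $z$,
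equal to $1-\e^{-\theta}$ or to $\theta$. Variation of constants in \eqref{eq:evol} gives
\[
u_t=zT_t1-\int_0^tT_{t-s}\Psi[u_s]\,\ud s .
\]
We have $\Psi\ge0$ and, by (A2), $\Psi[f]=\frac12\vartheta[f]+O(\|f\|^3)$. This follows
from Bonferroni's inequalities for a BMP and from Taylor's formula for a superprocess. So
we obtain in turn $0\le u_t\le zT_t1$, then $u_t=zT_t1+O(\theta^2)$, and then
\[
u_t=zT_t1-\frac{z^2}{2}\int_0^tT_{t-s}\vartheta[T_s1]\,\ud s+O(\theta^3),
\]
uniformly on $[0,1]\times E$.

Let $S:=\langle1,X_t\rangle$. The transform $\pp_\mu[\e^{-\theta S}]$ equals
$1-\langle u_t,\mu\rangle$ for a BMP, since $\mu$ has at most one particle, and
$\e^{-\langle u_t,\mu\rangle}$ for a superprocess. Thus it is a quadratic polynomial in
$\theta$ plus $O(\theta^3)$, uniformly in $t$ and $\mu$. As $S$ is square integrable, this
polynomial must be $\pp_\mu[1-\theta S+\theta^2S^2/2]$. Hence
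\[
\theta^{-3}\,\pp_\mu\big[1-\theta S+\theta^2S^2/2-\e^{-\theta S}\big]\lesssim1 .
\]
The integrand is non-negative, so Fatou's lemma as $\theta\downarrow0$ gives
$\pp_\mu[S^3]\lesssim1$.
\end{proof}

\subsection{Almost sure Gaussian approximation}

Fix eigenpairs $(\gamma_k,g_k)$, $1\le k\le m$, and put
\[
W^k_t:=W_t(\gamma_k,g_k),\qquad\bW_t:=(W^1_t,\dots,W^m_t),\qquad
\alpha_k:=\gamma_k-\lambda_1/2,\qquad A:=\mathrm{diag}(\alpha_1,\dots,\alpha_m).
\]
We identify $\CC^m$ with $\R^{2m}$ when speaking of Gaussian vectors and covariance
matrices. The covariance matrix of a centred vector $V$ and the numbers $\EE[V^jV^k]$,
$\EE[V^j\bar V^k]$ determine each other linearly. Let $K_s(y)$ be the covariance matrix of
$\bW_s$ under $\pp_{\delta_y}$. By \eqref{eq:var} it is bounded on $[0,1]\times E$.

For two eigenpairs $(\lambda,g)$ and $(\lambda',g')$, polarization of \eqref{eq:var} shows
that the $\pp_{\delta_y}$-mean of $(W_s(\lambda,g)-g(y))(W_s(\lambda',g')-g'(y))$ is
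\[
\e^{-(\lambda+\lambda')s}T_s\cc[g,g'](y)-\cc[g,g'](y)
+\int_0^s\e^{-(\lambda+\lambda')r}T_r\vartheta[g,g'](y)\,\ud r .
\]
By (A1), the integral of this function against $\tp$ is
\begin{equation}\label{eq:Gamma}
\Gamma(g,g')\int_0^s\e^{(\lambda_1-\lambda-\lambda')r}\ud r,\quad\mbox{where }
\Gamma(g,g'):=\big\langle\vartheta[g,g']+(\lambda_1-\lambda-\lambda')\cc[g,g'],\tp\big\rangle .
\end{equation}
Apply this to the $g_k$ and their conjugates. The non-negative definite matrices
$s^{-1}\langle K_s,\tp\rangle$ then converge as $s\downarrow0$. Let $(B_t)_{t\in\R}$ be a
two-sided Brownian motion in $\CC^m$, possibly degenerate, with the limit as its covariance
matrix. That is,
\begin{equation}\label{eq:B}
\EE[B^j_1B^k_1]=\Gamma(g_j,g_k),\qquad\EE[B^j_1\bar B^k_1]=\Gamma(g_j,\bar g_k).
\end{equation}
By \eqref{eq:Gamma} and It\^o's isometry, the Gaussian martingale
$M_t:=\int_0^t\e^{-As}\ud B_s$ satisfies
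\begin{equation}\label{eq:match}
\Cov(M_s)=\langle K_s,\tp\rangle\quad\mbox{for all }s\ge0 .
\end{equation}
The rescaled fluctuations $U^k$ and their Gaussian counterparts $Y^k$ are
\[
\begin{array}{lll}
U^k_t:=\e^{\alpha_kt}W^k_t,
&\quad Y^k_t:=\int_{-\infty}^t\e^{\alpha_k(t-s)}\ud B^k_s,&\quad\mbox{if }\re\alpha_k<0,\\[2mm]
U^k_t:=\e^{\alpha_kt}W^k_t,
&\quad Y^k_t:=\int_0^t\e^{\alpha_k(t-s)}\ud B^k_s,&\quad\mbox{if }\re\alpha_k=0,\\[2mm]
U^k_t:=\e^{\alpha_kt}(W^k_t-W^k_\infty),
&\quad Y^k_t:=-\int_t^{+\infty}\e^{\alpha_k(t-s)}\ud B^k_s,&\quad\mbox{if }\re\alpha_k>0.
\end{array}
\]
In every case $Y^k_t=\e^{\alpha_kt}(M^k_t+Y^k_0)$ for $t\ge0$, and in the last case
$Y^k_0=-M^k_\infty$.

\begin{prop}\label{prop}
The Brownian motion $B$ can be constructed on an extension of the probability space so
that, almost surely,
\[
\sup_{t\ge0}\Big|U^k_t-\sqrt{W^\varphi_\infty}\,Y^k_t\Big|<+\infty,\qquad1\le k\le m .
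\]
\end{prop}

We do not claim, and shall not need, that $B$ is independent of $W^\varphi_\infty$.

\begin{proof}
For $n\ge0$ let
\[
t_n:=n^{1/3},\qquad s_n:=t_{n+1}-t_n\le1,\qquad w_n:=\sqrt{W^\varphi_{t_n}},\qquad
I_n:=\e^{At_n}(\bW_{t_{n+1}}-\bW_{t_n}),
\]
and put $w_\infty:=\sqrt{W^\varphi_\infty}$.

\smallskip
\noindent{\it Step 1: one increment.}
Given $\mathcal F_{t_n}$, the vector $I_n$ is distributed as
$\e^{-\lambda_1t_n/2}(\bW_{s_n}-\bW_0)$ under $\pp_\mu$, with $\mu=X_{t_n}$. Its
conditional covariance matrix is thus $\e^{-\lambda_1t_n}\langle K_{s_n},X_{t_n}\rangle$.
Split $\mu$ into $\lceil\langle1,\mu\rangle\rceil$ initial states of mass at most $1$:
single particles for a BMP, equal fractions of $\mu$ for a superprocess. By the branching
property and Lemma \ref{lem:third}, the conditional law of $I_n$ is that of a sum of as
many independent centred vectors, each with third absolute moment
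$O(\e^{-3\lambda_1t_n/2})$.

Let $d_n$ be the Wasserstein distance \eqref{eq:KR} between this law and the centred
Gaussian law with covariance matrix $w_n^2\Cov(M_{s_n})$. By Lemma \ref{lem:lind} and
\eqref{eq:match},
\[
d_n\lesssim\e^{-\lambda_1t_n/2}\big(1+\langle1,X_{t_n}\rangle\big)^{1/3}
+\big\|\e^{-\lambda_1t_n}\langle K_{s_n},X_{t_n}\rangle
-\langle K_{s_n},\tp\rangle W^\varphi_{t_n}\big\|^{1/2}.
\]
Jensen's inequality and Lemma \ref{lem:lln}, applied to the entries of $K_{s_n}$, give
$\EE d_n\lesssim\e^{-\lambda_1t_n/6}+\e^{-\kappa t_n/2}$. This is summable by
\eqref{eq:grid}.

\smallskip
\noindent{\it Step 2: the coupling.}
Adjoin independent uniform variables $\upsilon_0,\upsilon_1,\dots$, independent of $X$,
and let $\mathcal G_n:=\mathcal F_{t_n}\vee\sigma(\upsilon_j:j<n)$. The conditional law of
$I_n$ is the same given $\mathcal G_n$ as given $\mathcal F_{t_n}$. Lemma \ref{lem:couple}
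provides a $\mathcal G_{n+1}$-measurable vector $\zeta_n$, independent of $\mathcal G_n$
and distributed as $M_{s_n}$, with $\EE|I_n-w_n\zeta_n|=\EE d_n$.

The $\zeta_n$ are independent. Hence the sequence $(\zeta_n)$ has the same law as the
sequence of integrals $\int_{t_n}^{t_{n+1}}\e^{-A(s-t_n)}\ud B_s$. Sampling $B$ from its
conditional law given these integrals, we may arrange that
\[
\zeta_n=\e^{At_n}(M_{t_{n+1}}-M_{t_n})\quad\mbox{for all }n .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:tail},
$\EE|(w_\infty-w_n)\zeta_n|\lesssim(\EE|W^\varphi_\infty-W^\varphi_{t_n}|)^{1/2}
\lesssim\e^{-\lambda_1t_n/4}$. Consequently the difference $D_t:=\bW_t-w_\infty M_t$
satisfies
\[
\Lambda_1:=\sum_n\big|\e^{At_n}(D_{t_{n+1}}-D_{t_n})\big|
=\sum_n|I_n-w_\infty\zeta_n|<+\infty\quad\mbox{a.s.}
\]

\noindent{\it Step 3: between grid points.}
We have $\EE|\zeta_n|^4\lesssim s_n^2$ and $\sup_n\EE w_n^4<+\infty$. Apply Doob's
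inequality to the submartingale $(|\e^{At_n}(\bW_t-\bW_{t_n})|-1)^+$, and use
$(y-1)^+\le y^4$. This gives
\[
\PP\Big(\sup_{t_n\le t\le t_{n+1}}|\e^{At_n}(\bW_t-\bW_{t_n})|>2\Big)
\le\EE(|I_n|-1)^+\le\EE d_n+\EE|w_n\zeta_n|^4\lesssim\EE d_n+s_n^2 .
\]
With $M$ in place of $\bW$, the same probability is at most $\EE|\zeta_n|^4$. Both bounds
are summable, so the Borel--Cantelli lemma yields
\[
\Lambda_2:=\sup_n\sup_{t_n\le t\le t_{n+1}}\big|\e^{At_n}(D_t-D_{t_n})\big|<+\infty
\quad\mbox{a.s.}
\]

\noindent{\it Step 4: summation.}
Let $t_n\le t\le t_{n+1}$. If $\re\alpha_k\le0$, then
$|\e^{\alpha_kt_n}|\le|\e^{\alpha_kt_j}|$ for $j\le n$. Summing the past increments gives
$|\e^{\alpha_kt_n}(D^k_t-D^k_0)|\le\Lambda_1+\Lambda_2$. Hence
$U^k_t-w_\infty Y^k_t=\e^{\alpha_kt}(D^k_t-w_\infty Y^k_0)$ is bounded.

If $\re\alpha_k>0$, then $|\e^{\alpha_kt_n}|\le|\e^{\alpha_kt_j}|$ for $j\ge n$. Summing
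the future increments gives $|\e^{\alpha_kt_n}(D^k_t-D^k_\infty)|\le\Lambda_1+\Lambda_2$.
Since $t-t_n\le1$, the difference
$U^k_t-w_\infty Y^k_t=\e^{\alpha_kt}(D^k_t-D^k_\infty)$ is again bounded.
\end{proof}

\section{Proof of Theorem \ref{them1}}\label{S3}

All the normalizations tend to infinity. By Proposition \ref{prop}, it is therefore enough
to find the amplitudes with $Y$ in place of $U$ and to multiply them by
$\sqrt{W^\varphi_\infty}$.

\subsection{Amplitude of a Gaussian process}

For a centred complex random variable $Z$ we have $2\Var[\re Z]=\EE|Z|^2+\re\EE Z^2$, and
hence
\begin{equation}\label{eq:v}
v(Z):=\max_{|z|=1}\Var[\re(zZ)]=\tfrac12\big(\EE|Z|^2+|\EE Z^2|\big).
\end{equation}
We use two inequalities for a.s. bounded, separable, centred real Gaussian families
\cite[Theorems 2.1.1 and 2.2.1]{AT}. The Borell--TIS inequality says that if all variances
are at most $\sigma^2$, then the supremum exceeds its mean by more than $u>0$ with
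probability at most $\e^{-u^2/(2\sigma^2)}$. Slepian's inequality says that if the
covariances are increased and the variances are kept fixed, then the supremum becomes
stochastically smaller.

\begin{lemma}\label{lem:gauss}
Let $(Z_t)_{t\ge0}$ be a continuous centred Gaussian process in $\CC$, and let
$\sigma\ge0$. Suppose that
\begin{description}
\item[(a)] $C:=\sup_n\EE\sup_{n\le t\le n+1}|Z_t|<+\infty$;
\item[(b)] $\sup_{|t-s|\ge r}|\Cov(\re Z_s,\re Z_t)|\to0$ as $r\to+\infty$;
\item[(c)] $v(Z_t)\to\sigma^2$ as $t\to+\infty$, and $\Var[\re Z_t]\to\sigma^2$ along some
increasing arithmetic progression.
\end{description}
Then $Z_t/\sqrt{2\log t}$ has amplitude $\sigma$ almost surely.
\end{lemma}

\begin{proof}
Let $\sigma_2>\sigma_1>\sigma$. The Borell--TIS inequality for the family
$\{\re(zZ_t):|z|=1,\ n\le t\le n+1\}$ gives, for large $n$,
\[
\PP\Big(\sup_{n\le t\le n+1}|Z_t|>C+\sigma_2\sqrt{2\log n}\Big)\le n^{-\sigma_2^2/\sigma_1^2}.
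\]
By the Borel--Cantelli lemma, $\limsup|Z_t|/\sqrt{2\log t}\le\sigma$ a.s.

Since $-Z$ has the law of $Z$, it remains to prove that
$\limsup\re Z_t/\sqrt{2\log t}\ge\sigma$ when $\sigma>0$. Fix $\varepsilon\in(0,1/2)$. By
(b) and (c), there is an arithmetic progression $(r_i)$ along which the variances of
$\re Z_{r_i}$ are positive and tend to $\sigma^2$, and all correlations are at most
$\varepsilon$. Let $V_i$ be $\re Z_{r_i}$ divided by its standard deviation, and let
$G_0,G_1,\dots$ be independent standard normal variables. With
$b_n:=\sqrt{2(1-2\varepsilon)\log n}$, Slepian's inequality gives
\[
\PP\Big(\max_{n<i\le2n}V_i\le b_n\Big)
\le\PP\Big(\sqrt\varepsilon\,G_0+\sqrt{1-\varepsilon}\max_{1\le i\le n}G_i\le b_n\Big)\to0,
\]
because $\max_{1\le i\le n}G_i/\sqrt{2\log n}\to1$ in probability. So, almost surely,
$\max_{n<i\le2n}V_i>b_n$ for infinitely many $n$. As $\log r_i\sim\log n$ for
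$n<i\le2n$, the limit superior is at least $\sigma\sqrt{1-2\varepsilon}$. Now let
$\varepsilon\downarrow0$.
\end{proof}

Let $z_k(t)$ be deterministic continuous functions of modulus one. Conditions (a) and (b)
hold for the following two processes and for their real parts:
\begin{equation}\label{eq:forms}
Z_t=\sum_{\re\alpha_k\ne0}z_k(t)Y^k_t\qquad\mbox{and}\qquad
Z_t=\e^{-t/2}\sum_{\re\alpha_k=0}z_k(t)M^k_{\e^t}.
\end{equation}
Indeed, the non-critical $Y^k$ are moving averages of $B$ with square integrable kernels.
So they are jointly stationary, and their covariances vanish as the lag tends to infinity.
Doob's inequality gives $\EE\sup_{0\le t\le1}|Y^k_t|<+\infty$. For critical $k$, it gives
$\EE\sup_{s\le t}|M^k_s|\lesssim\sqrt t$. The covariances between critical coordinates of
$M_s$ and $M_t$ are $O(s\wedge t)$, so for the second process the covariance in (b) is
$O(\e^{-|t-s|/2})$.

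Only condition (c) is left to check. In the rest of this section we take $m=1$ and
$(\gamma_1,g_1)=(\lambda,g)$, and we drop the index.

\subsection{The cases $\re\lambda\ne\lambda_1/2$}

\begin{proof}[Proof of Theorem \ref{them1}(i) and (iii)]
The numerators in (i) and (iii) are $\pm\e^{-\ii t\im\lambda}U_t$, so we consider
$Z_t:=\e^{-\ii t\im\lambda}Y_t$. By \eqref{eq:B},
\[
\EE|Y_t|^2=\pm\frac{\Gamma(g,\bar g)}{\lambda_1-2\re\lambda},\qquad
\EE Y_t^2=\pm\frac{\Gamma(g,g)}{\lambda_1-2\lambda},
\]
with the upper signs in (i) and the lower signs in (iii). By \eqref{eq:Gamma} and
\eqref{eq:v}, $2v(Z_t)=\Sigma(\lambda,g)$ for all $t$. Also
\[
2\Var[\re Z_t]=\EE|Y_0|^2+\re\big(\e^{-2\ii t\im\lambda}\,\EE Y_0^2\big).
\]
If $\im\lambda\ne0$, this equals $\Sigma(\lambda,g)$ along a progression with step
$\pi/|\im\lambda|$. If $\lambda$ is real, then $g=\bar g$ and it equals
$\Sigma(\lambda,g)$ for all $t$. Thus Lemma \ref{lem:gauss} applies with
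$2\sigma^2=\Sigma(\lambda,g)$.
\end{proof}

\subsection{The case $\re\lambda=\lambda_1/2$}

\begin{proof}[Proof of Theorem \ref{them1}(ii)]
Here Proposition \ref{prop} reads $W_t(\lambda,g)=\sqrt{W^\varphi_\infty}M_t+O(1)$. By
\eqref{eq:B}, and because $g$ is real when $\lambda$ is,
\begin{equation}\label{eq:crit}
\EE|M_t|^2=t\langle\vartheta[g,\bar g],\tp\rangle,\qquad
\EE M_t^2=\Gamma(g,g)\int_0^t\e^{-2\ii s\im\lambda}\ud s
=1_{\{\im\lambda=0\}}\EE|M_t|^2+O(1).
\end{equation}
So both $2v(M_t)$ and $2\Var[\re M_t]$ equal $t\Sigma(\lambda,g)+O(1)$. Lemma
\ref{lem:gauss} applies to $Z_\tau:=\e^{-\tau/2}M_{\e^\tau}$ with
$2\sigma^2=\Sigma(\lambda,g)$. Substituting $\tau=\log t$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{them2}}\label{S4}

Since $F_t(h)=\sum_kU^k_t$, Proposition \ref{prop} gives
\[
F_t(h)=\sqrt{W^\varphi_\infty}\,\sum_{k=1}^mY^k_t+O(1)\quad\mbox{a.s.}
\]

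\begin{proof}[Proof of Theorem \ref{them2}]
(i) The process $V_t:=\sum_kY^k_t$ is stationary and is of the first form in
\eqref{eq:forms}. We claim that
\begin{equation}\label{eq:H}
\Var[\re(zV_0)]=H_\infty(zh)\quad\mbox{for }|z|=1 .
\end{equation}
The small terms of $V_0$ depend on $B$ before time $0$, and the large terms on $B$ after
time $0$. The two groups are therefore independent. For small $j$ and $k$,
\[
\EE[Y^j_0Y^k_0]=\frac{\Gamma(g_j,g_k)}{\lambda_1-\gamma_j-\gamma_k}
=\int_0^{+\infty}\e^{-\lambda_1s}
\langle\vartheta[\e^{\gamma_js}g_j,\e^{\gamma_ks}g_k],\tp\rangle\,\ud s
+\langle\cc[g_j,g_k],\tp\rangle,
\]
and the same holds with $(Y^k_0,\gamma_k,g_k)$ conjugated. By bilinearity the small terms
contribute $H^{sm}_\infty(zh)$. For large $k$ we have $Y^k_0=-M^k_\infty$, and
\eqref{eq:match} gives
\[
\Var\Big[\sum_{la}\re(zM^k_s)\Big]
=\Big\langle\Var_{\delta_\cdot}\Big[\sum_{la}\re(zW^k_s)\Big],\tp\Big\rangle .
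\]
Let $s\to+\infty$, using Theorem \ref{them0} and monotone convergence. The large terms
contribute $H^{la}_\infty(zh)$, and \eqref{eq:H} follows.

Lemma \ref{lem:gauss} applied to $Z=\re V$ now gives the first assertion. Applied to
$Z=z_0V$, where $z_0$ maximizes \eqref{eq:H}, it gives \eqref{eq:modulus}.

\smallskip
(ii) By Theorem \ref{them1}, the non-critical $U^k_t$ are $O(\sqrt{\log t})$ and can be
discarded. Let
\[
V_t:=\sum_{cr}Y^k_t=\sum_{cr}\e^{\ii t\im\gamma_k}M^k_t .
\]
For distinct critical $j$ and $k$ we have $\im\gamma_j\pm\im\gamma_k\ne0$. The moments
$\EE[M^j_tM^k_t]$ and $\EE[M^j_t\bar M^k_t]$ are constant multiples of
$\int_0^t\e^{-\ii s(\im\gamma_j\pm\im\gamma_k)}\ud s$, so they are bounded. Together with
\eqref{eq:crit}, this gives
\[
\EE|V_t|^2=\sum_{cr}\EE|M^k_t|^2+O(1),\qquad
\EE V_t^2=\sum_{cr}1_{\{\im\gamma_k=0\}}\EE|M^k_t|^2+O(1).
\]
Hence both $2v(V_t)$ and $2\Var[\re V_t]$ equal $t\sum_{cr}\Sigma(\gamma_k,g_k)+O(1)$.
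Apply Lemma \ref{lem:gauss} to $Z_\tau:=\e^{-\tau/2}V_{\e^\tau}$, which is of the second
form in \eqref{eq:forms}, and substitute $\tau=\log t$.
\end{proof}

\appendix
\section{Appendix}

For laws $\varrho,\varrho'$ on $\R^d$ with finite first moments, the Wasserstein distance is
\begin{equation}\label{eq:KR}
\dist(\varrho,\varrho'):=\min_\pi\int|y-y'|\,\pi(\ud y,\ud y')
=\sup_\phi\Big|\int\phi\,\ud\varrho-\int\phi\,\ud\varrho'\Big| .
\end{equation}
Here $\pi$ runs over the couplings of $\varrho$ and $\varrho'$, and $\phi$ over the
$1$-Lipschitz functions. The equality is the Kantorovich--Rubinstein theorem
\cite[Remark 6.5]{Villani}. If the two laws depend measurably on a parameter, a minimizing
$\pi$ can be chosen to depend measurably on it as well \cite[Corollary 5.22]{Villani}. For
random vectors, $\dist$ denotes the distance between their laws.

\subsection{Normal approximation}

The next bound is obtained by Lindeberg's replacement method. Matrices carry the operator
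norm.

\begin{lemma}\label{lem:lind}
Let $S=\sum_iS_i$ be a finite sum of independent centred vectors in $\R^d$ with finite
third moments, and let $G$ be a centred Gaussian vector. Then, with a constant depending
only on $d$,
\[
\dist(S,G)\lesssim\Big(\sum_i\EE|S_i|^3\Big)^{1/3}+\|\Cov(S)-\Cov(G)\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Call the two terms on the right $\ell$ and $\varepsilon$. Let $G':=\sum_iG_i$, where the
$G_i$ are centred Gaussian vectors with $\Cov(G_i)=\Cov(S_i)$, independent of each other
and of the $S_i$. Then $\EE|G_i|^3\lesssim(\EE|S_i|^2)^{3/2}\le\EE|S_i|^3$.

We first show that $\dist(S,G')\lesssim\ell$. We may assume $\ell>0$. Let $\phi$ be
$1$-Lipschitz, and let $\phi_\ell$ be its convolution with the centred Gaussian density of
covariance $\ell^2\mathrm{Id}$. Then $|\phi-\phi_\ell|\lesssim\ell$, and the third
derivatives of $\phi_\ell$ are $O(\ell^{-2})$. Replace the $S_i$ by the $G_i$ one at a
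time. At each replacement the Taylor terms of order at most two have equal means, so
\[
|\EE\phi_\ell(S)-\EE\phi_\ell(G')|
\lesssim\ell^{-2}\sum_i\big(\EE|S_i|^3+\EE|G_i|^3\big)\lesssim\ell .
\]
By \eqref{eq:KR}, $\dist(S,G')\lesssim\ell$.

The centred Gaussian law with covariance $\Cov(G)+\varepsilon^2\mathrm{Id}$ is obtained
from either $G$ or $G'$ by adding an independent centred Gaussian vector whose covariance
has norm at most $2\varepsilon^2$. Hence $\dist(G',G)\lesssim\varepsilon$.
\end{proof}

\subsection{Conditional coupling}

The following is a form of the coupling used in \cite{BP,Ru}.

\begin{lemma}\label{lem:couple}
Let $\mathcal G$ be a $\sigma$-field, $w\ge0$ a finite $\mathcal G$-measurable variable,
and $V$ a random vector in $\R^d$ with $\EE[|V|\,|\,\mathcal G]<+\infty$ a.s. Let
$\upsilon$ be uniform on $[0,1]$ and independent of $\mathcal G\vee\sigma(V)$. Let
$\varrho$ be a law on $\R^d$ with finite first moment, and $\varrho_w$ its image under
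$y\mapsto wy$. Then there is a $\mathcal G\vee\sigma(V,\upsilon)$-measurable vector
$\zeta$, with law $\varrho$ and independent of $\mathcal G$, such that
\[
\EE\big[|V-w\zeta|\,\big|\,\mathcal G\big]
=\dist\big(\Law(V\,|\,\mathcal G),\varrho_w\big)\quad\mbox{a.s.}
\]
\end{lemma}

\begin{proof}
On $\{w=0\}$ the identity holds for every $\zeta$. Replacing $V$ by
$w^{-1}V1_{\{w>0\}}$, we may therefore assume that $w=1$. Choose a
$\mathcal G$-measurable optimal coupling $\pi_\omega$ of
$\Law(V\,|\,\mathcal G)(\omega)$ and $\varrho$. Let $Q(\omega,y,\ud y')$ be the conditional
law of $y'$ given $(\omega,y)$ under $\PP|_{\mathcal G}(\ud\omega)\,\pi_\omega(\ud y,\ud y')$.
Use $\upsilon$ to sample $\zeta$ from $Q(\omega,V(\omega),\cdot)$. Given $\mathcal G$, the
pair $(V,\zeta)$ then has law $\pi_\omega$, which proves the identity. The second marginal
of $\pi_\omega$ is the non-random law $\varrho$, so $\zeta$ is independent of $\mathcal G$.
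\end{proof}

\end{document}
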